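\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQbar}{\overline{\mathbb Q}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\Sbar}{\overline S}
\newcommand{\Sqm}{\Sigma^{\mathrm{qm}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Unlikely intersections with Teichm\"uller curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moduli space $\cM_2$ is a threefold containing a dense countable set of primitive Teichm\"uller curves. We prove that an algebraic curve in $\cM_2$ meets only finitely many of them if it lies in no Humbert surface and its monodromy is transitive on Weierstrass points. We also show that each primitive Teichm\"uller curve in $\cM_2$ meets only finitely many others, and we obtain a finiteness theorem for non-arithmetic Veech surfaces in every genus. The main new ingredient is a height bound for the parameters at which a given differential on a family of abelian surfaces becomes an eigenform for real multiplication.
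\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\cM_2$ be the moduli space of smooth complex curves of genus $2$. A \textit{Teichm\"uller curve} in $\cM_2$ is the image of a closed $\mathrm{GL}_2^+(\IR)$-orbit of holomorphic $1$-forms. It is \textit{primitive} if the forms are not pulled back from tori. For a non-square discriminant $D>0$, let $W_D\subset\cM_2$ be the locus of curves whose Jacobian has real multiplication by the order of discriminant $D$ with an eigenform that has a double zero. The components of the $W_D$ are primitive Teichm\"uller curves \cite{Calta,McM03}, and the only other one comes from the regular decagon \cite{McM06}.

These curves are dense in $\cM_2$. However, two curves in a threefold are not expected to meet. We prove that this expectation holds, up to finitely many exceptions, for all $D$ at once.

\begin{theorem}\label{ThmMain}
Let $C\subset\cM_2$ be an irreducible algebraic curve that lies in no Humbert surface. Suppose that the monodromy along $C$ is transitive on the six Weierstrass points. Then $C$ meets only finitely many primitive Teichm\"uller curves.
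\end{theorem}

Humbert surfaces of square discriminant are included. Transitivity means that $C$ has irreducible preimage in the moduli space of curves with a marked Weierstrass point. By \cite{Zarhin}, both hypotheses hold for every non-isotrivial family $y^2=f(x,t)$ in which the sextic $f$ has Galois group $S_6$ or $A_6$ over $\IC(t)$.

Theorem~\ref{ThmMain} is not an instance of the Zilber--Pink Conjecture for the Siegel threefold $\mathcal A_2$. Real multiplication is a condition of codimension one, and it holds at infinitely many points of $C$. The second condition, that an eigenform has a double zero, does not define a special subvariety.

Earlier finiteness theorems count the Teichm\"uller curves, or other orbit closures, that are \textit{contained} in a given locus. See Bainbridge--Habegger--M\"oller \cite{BHM} and Eskin--Filip--Wright \cite{EFW}. Baldi and Urbanik \cite{BU} placed these results in the geometric, positive-dimensional part of the theory of atypical intersections. For isolated points, Klingler and Lerer \cite{KL} formulated and studied an Andr\'e--Oort Conjecture in strata of differentials, whose special points involve complex multiplication. Here every point of every primitive Teichm\"uller curve is allowed. We know of no earlier result on this Zilber--Pink problem.

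Our results also cover curves in Humbert surfaces. We call an irreducible curve $C\subset\cM_2$ \textit{admissible} if it has at least one of the following properties.
\begin{enumerate}
\item[(a)] Its monodromy is transitive on Weierstrass points.
\item[(b)] Its closure in $\overline{\cM}_2$ contains a stable curve with only rational components.
\item[(c)] Its closure in $\overline{\cM}_2$ contains only curves of compact type.
\end{enumerate}
An abelian surface has \textit{quaternionic multiplication} (QM) if its Picard number is at least $3$. This includes surfaces isogenous to the square of an elliptic curve. The \textit{Hodge bundle} of $C$ is taken on a complete smooth cover that carries a family of stable curves. Its semistability does not depend on the cover.

\begin{theorem}\label{ThmGenusTwo}
Let $C\subset\cM_2$ be an irreducible algebraic curve.
\begin{enumerate}
\item[(i)] If $C$ is admissible and defined over $\IQbar$, then only finitely many primitive Teichm\"uller curves meet $C$ at a point whose Jacobian does not have QM.
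\item[(ii)] If moreover the Hodge bundle of $C$ is not semistable, then $C$ meets only finitely many primitive Teichm\"uller curves.
\item[(iii)] If $C$ is not defined over $\IQbar$, then it meets only finitely many primitive Teichm\"uller curves.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{CorTeich}
Every primitive Teichm\"uller curve in $\cM_2$ meets only finitely many others.
\end{corollary}

To pass from Theorem~\ref{ThmGenusTwo} to Theorem~\ref{ThmMain} we use the Zilber--Pink Conjecture for curves in $\mathcal A_2$, in the following form.
\begin{quote}
\textbf{(ZP)} A Hodge generic curve in $\mathcal A_2$ defined over $\IQbar$ has only finitely many points on special subvarieties of codimension at least $2$.
\end{quote}
Daw and Orr \cite[Corollary~1.2]{DO} proved this for curves with a totally degenerate fiber. The general case is the main result of the recent preprint \cite{OAI} and its companions. That preprint is used only for this one deduction. Theorem~\ref{ThmGenusTwo} and Corollary~\ref{CorTeich} do not use (ZP).

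Some exception is necessary, since every Shimura curve in $\cM_2$ whose Jacobians have QM meets infinitely many $W_D$; see $\mathsection$\ref{SecGenusTwo}. We do not prove that these are the only exceptions. Two cases remain open over $\IQbar$: curves that are not admissible, and the QM points on curves in Humbert surfaces with semistable Hodge bundle.

\subsection{Eigenforms in families}
Let $\Sbar$ be a smooth irreducible projective curve over $\IQbar$. Let $A\to\Sbar$ be a semiabelian scheme whose generic fiber is a non-isotrivial principally polarized abelian surface. Write $S\subset\Sbar$ for the locus of abelian fibers, and call the remaining points \textit{cusps}. Let $E$ be the rank $2$ bundle on $\Sbar$ of invariant $1$-forms, and let $L\subset E$ be a line subbundle defined over $\IQbar$.

We let $\Sigma$ be the set of $s\in S(\IC)$ such that $L_s$ is stable under a real quadratic subfield of $\End(A_s)\otimes\IQ$ that is fixed pointwise by the Rosati involution. Let $\Sqm\subset\Sigma$ be the subset where $A_s$ has QM.

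\begin{theorem}\label{ThmEigen}
Suppose that $\Sigma\ne S(\IC)$.
\begin{enumerate}
\item[(i)] The set $\Sigma\setminus\Sqm$ is finite under each of the following hypotheses:
\begin{enumerate}
\item[(H1)] the bundle $E\otimes L^{-1}$ is ample;
\item[(H2)] the fiber $A_c$ at some cusp $c$ is a torus;
\item[(H3)] the fiber $A_c$ at some cusp $c$ has toric rank $1$, and the forms in $L_c$ vanish on its toric part.
\end{enumerate}
\item[(ii)] The set $\Sqm$ is finite if $E$ is not semistable.
\end{enumerate}
\end{theorem}

This has a consequence in every genus. A \textit{Veech surface} is a holomorphic $1$-form with closed orbit. It is \textit{non-arithmetic} if its trace field is not $\IQ$.

\begin{theorem}\label{ThmAllGenus}
Let $C$ be an irreducible curve over $\IQbar$ in a projectivized stratum of holomorphic $1$-forms of any genus $g\ge2$. Suppose that $C$ is not a Teichm\"uller curve, and that the underlying curves degenerate to a stable curve with only rational components. Then for all but finitely many non-arithmetic Veech surfaces in $C$, the Jacobian has a two-dimensional isogeny factor with QM.

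If the geometric generic Jacobian has no two-dimensional isogeny factor of Picard number at least $2$, then $C$ contains only finitely many non-arithmetic Veech surfaces.
\end{theorem}

The new case is that of curves inside orbit closures of rank two, such as the Prym loci. The other curves are already covered by \cite{EFW}.

\subsection{Outline of the proof}
We prove Theorem~\ref{ThmEigen} by the method of Pila and Zannier \cite{PZ}. The main step bounds the height of $s$ by an arbitrarily small power of the size of the endomorphisms of $A_s$. Such a bound is not known for all points with real multiplication, and we obtain it from the eigenform condition in two ways.

In $\mathsection$\ref{SecSlopes} an endomorphism yields a small vector in the fiber of a negative vector bundle. This extends the comparison of degrees behind Habegger's weakly bounded height theorem \cite{Hab10}, and instability of $E$ plays the role of asymmetry in \cite{HP12}. In $\mathsection$\ref{SecCusp} we measure the height by proximity to a cusp, as in the work of Andr\'e \cite{Andre89} and Daw--Orr \cite{DO}. The eigenform condition lets us use the inequalities of Liouville and Baker in place of their theorems on $G$-functions. In $\mathsection$\ref{SecCount} the estimates of Masser and W\"ustholz turn these bounds into large Galois orbits, and we count points. The required functional transcendence statement follows from monodromy and is proved in $\mathsection$\ref{SecPeriods}.

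\subsection{Notation}
We regard $\IQbar$ as a subfield of $\IC$. Absolute values on a number field $F$ extend the usual ones on $\IQ$. Every sum $\sum_v$ over places of $F$ carries the weights $[F_v:\IQ_v]/[F:\IQ]$. Heights are absolute and logarithmic. Implied constants may depend on the family and on fixed choices, but not on $s$ or $F$.

\section{Periods of Eigenforms}\label{SecPeriods}

Until the end of $\mathsection$\ref{SecCount} we are in the setting of Theorem~\ref{ThmEigen}. We may replace $\Sbar$ by a finite cover. So we assume that all endomorphisms of the geometric generic fiber $A_\eta$ are defined over $\Sbar$.

\subsection{Symmetric endomorphisms}
On the universal cover $\widetilde S$ of $S(\IC)$ we identify all the groups $H^1(A_s,\IZ)$ with one symplectic lattice $(H,\psi)$. Let $V\subset\End(H)$ be the lattice of self-adjoint endomorphisms of trace $0$. Every $e\in V$ satisfies $e^2=\Delta(e)$, where $\Delta$ is an integral quadratic form on $V$.

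Let $V_s\subset V$ consist of the elements that come from $\End(A_s)$. Its rank is the Picard number of $A_s$ minus $1$, so it is at most $3$. If $0\ne e\in V_s$, then $\Delta(e)>0$ and $e/\sqrt{\Delta(e)}$ is an isometry for the Hodge norm. Its eigenvalues on $E_s$ are $1$ and $-1$. Orthogonal elements of $V_s$ anticommute, and invertible anticommuting maps have no common eigenvector. Hence
\begin{equation}\label{EqNoLine}
\text{if $A_s$ has QM, then no line in $E_s$ is stable under $V_s$.}
\end{equation}

Let $\omega$ generate $L_s$, and let $\Pi_s\subset H_\IR$ be the symplectic plane spanned by its real and imaginary parts. Define $\beta(s)\in V_\IR$ to be $1$ on $\Pi_s$ and $-1$ on $\Pi_s^\perp$. The map $\beta\colon\widetilde S\to V_\IR$ is real analytic. For $0\ne e\in V_s$ we have
\begin{equation}\label{EqBeta}
eL_s=L_s\quad\Longleftrightarrow\quad\beta(s)=\pm e/\sqrt{\Delta(e)}.
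\end{equation}
A point lies in $\Sigma$ exactly when this holds for some $e$ with $\Delta(e)$ not a square.

We can dispose of two cases at once. If $A_\eta$ has QM, then $\Sigma=\Sqm$. Moreover $E$ is semistable by \eqref{EqNoLine}, since endomorphisms preserve a destabilizing line subbundle. So there is nothing to prove. If $L$ is stable under a non-zero $e\in V_\eta$, then \eqref{EqBeta} shows that $\Sigma$ is empty when $\Delta(e)$ is a square and is $S(\IC)$ otherwise. From now on we assume:
\begin{center}
\texttt{(Gen)}: $A_\eta$ does not have QM, and no non-zero $e\in V_\eta$ preserves $L$.
\end{center}
A point of $S(\IC)\setminus S(\IQbar)$ is a geometric generic point. Therefore $\Sigma\subset S(\IQbar)$.

\subsection{Functional transcendence}
Let $Z\subset H_\IC$ be the Zariski closure of the union of the lines $L_s$ for $s\in\widetilde S$.

\begin{lemma}\label{LemMonodromy}
One of the following holds.
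\begin{enumerate}
\item[(i)] $Z=H_\IC$.
\item[(ii)] $Z$ is a hyperplane, the complex conjugate line $\overline{L_s}$ lies in $Z$ only for a discrete set of $s\in\widetilde S$, and $\Sigma=\Sqm$.
\end{enumerate}
\end{lemma}
\begin{proof}
The cone $Z$ is stable under the connected algebraic monodromy group $G$. This is a non-trivial normal $\IQ$-subgroup of the derived generic Mumford--Tate group \cite{Andre92}. If $V_\eta=0$, then $G=\mathrm{Sp}_4$ and (i) holds.

Otherwise $V_\eta$ has rank $1$, and its eigenspaces give a decomposition $H_\IC=H_1\oplus H_2$. By \texttt{(Gen)}, both components of $L_s$ are non-zero outside a discrete set. The surface $A_\eta$ either has real multiplication or is isogenous to a product of non-isogenous elliptic curves. Unless one elliptic factor is isotrivial, we have $G_\IC=\mathrm{SL}(H_1)\times\mathrm{SL}(H_2)$, and (i) holds again.

Suppose the factor belonging to $H_2$ is isotrivial. Then $G_\IC=\mathrm{SL}(H_1)$, the line $H_2^{1,0}$ is constant, and $Z=H_1\oplus H_2^{1,0}$. The second component of $\overline{L_s}$ lies in $H_2^{0,1}$, which gives the assertion on $\overline{L_s}$. Finally, $\Delta$ takes square values on $V_\eta$. So $V_s$ has rank at least $2$ for every $s\in\Sigma$.
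\end{proof}

\begin{proposition}\label{PropTransc}
There is no non-constant real analytic map $\gamma\colon(0,1)\to\widetilde S$ such that $\beta\circ\gamma$ takes values in a semi-algebraic set of dimension at most $1$.
\end{proposition}
\begin{proof}
Suppose $\gamma$ exists. Let $Y\subset V_\IC$ be the Zariski closure of the image of $\beta\circ\gamma$. It is irreducible of dimension at most $1$, and it consists of involutions of trace $0$. So $\{(e,x)\in Y\times H_\IC:ex=x\}$ is a vector bundle of rank $2$ over $Y$. The closure $Z'$ of its image in $H_\IC$ is an irreducible cone of dimension at most $3$.

For every $s$ on the arc, $Z'$ contains both $L_s$ and $\overline{L_s}$. As $L_s$ varies holomorphically, the identity theorem gives $Z\subset Z'$. So we are in case (ii) of Lemma~\ref{LemMonodromy}, and $Z=Z'$. But then $Z$ contains $\overline{L_s}$ along the whole arc, a contradiction.
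\end{proof}

\section{Height Bounds from Slopes}\label{SecSlopes}

Fix a height $h\ge2$ on $\Sbar(\IQbar)$ attached to an ample line bundle $M$. For $s\in\Sigma$, let $\Delta_s$ be the least integer such that the elements $e\in V_s$ with $\Delta(e)\le\Delta_s$ span $V_s\otimes\IQ$. In this section we prove the following bound.

\begin{proposition}\label{PropSlopes}
We have $h(s)\ll\log(2\Delta_s)$
\begin{enumerate}
\item[(i)] for all $s\in\Sigma\setminus\Sqm$, if $E\otimes L^{-1}$ is ample;
\item[(ii)] for all $s\in\Sqm$, if $E$ is not semistable.
\end{enumerate}
\end{proposition}

\subsection{Norms of endomorphisms}
By Gabber's Lemma \cite[Lemme~1.6]{Deligne} we may assume, after a finite cover, that all data are defined over a number field $K$ and that $A$ extends to a semiabelian scheme $\cG$ on a projective model $\mathcal S$ of $\Sbar$ over $\cO_K$. The invariant forms on $\cG$ define norms on $E$ at the finite places. At the infinite places we choose smooth Hermitian norms.

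Let $s\in\Sigma$. Let $F\supset K(s)$ be a number field over which the endomorphisms of $A_s$, and the eigenvalues used below, are defined. The endomorphisms extend to the semiabelian scheme $s^*\cG$ over $\cO_F$ by \cite[I.2.7]{FC}. So the operator norm of $e\in V_s$ on $E_s$ satisfies
\begin{equation}\label{EqFinite}
\|e\|_v\le1\qquad(v\nmid\infty).
\end{equation}

For each embedding of $K$ in $\IC$, cover the complex points of $S$ by finitely many closed discs together with finitely many sectors at the cusps. Choose a flat basis of $H$ on each piece. For $v\mid\infty$ put $\ell_v=\max\{1,-\log|t(s)|_v\}$ if $s$ lies in a sector at a cusp with local parameter $t$, and put $\ell_v=1$ otherwise. By Schmid's estimates \cite{Schmid}, the Hodge norm differs by a factor $O(\ell_v^{1/2})$ from the chosen norm on $E_s$, and also from the norm given by the flat basis. Hence
\begin{equation}\label{EqInfinite}
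\|e\|_v\ll\Delta(e)^{1/2}\ell_v\qquad(v\mid\infty),
\end{equation}
and the same bound holds for the entries of the integer matrix of $e$ in the flat basis.

Comparison with local heights for the cusps gives $\sum_{v\mid\infty}\ell_v\ll h(s)$. By concavity of the logarithm, and since $\ell_v$ depends only on the induced embedding of $K(s)$, we get
\begin{equation}\label{EqEll}
\sum_{v\mid\infty}\log\ell_v\ll\log h(s)\qquad\text{and}\qquad\ell_v\ll[K(s):K]\,h(s).
\end{equation}

\subsection{Small vectors in negative bundles}
\begin{lemma}\label{LemSmall}
Let $\mathcal F$ be a vector bundle on $\Sbar$ with ample dual. Equip it with norms that come from a model at the finite places and are continuous at the infinite places. There is $n\ge1$ such that
\[
h(s)\le n\sum_v\log\|x\|_v+O(1)
\]
for all $s\in\Sbar(F)$ and all non-zero $x\in\mathcal F_s$.
\end{lemma}
\begin{proof}
Choose $n$ such that $\mathrm{Sym}^n(\mathcal F^\vee)\otimes M^{-1}$ is generated by global sections $f_1,\ldots,f_r$. Some $f_j(x)\in M_s^{-1}$ is non-zero, and then $h(s)=\sum_v\log\|f_j(x)\|_v+O(1)$. Since $\Sbar$ is projective, $\|f_j(x)\|_v\le c_v\|x\|_v^n$, where $c_v$ depends only on the place of $K$ below $v$ and is $1$ for almost all places.
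\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropSlopes}]
In case (i), let $e$ generate $V_s$ and let $\rho=\pm\sqrt{\Delta_s}$ be its eigenvalue on $L_s$. Then $x=e+\rho$ is a non-zero map $E_s\to L_s$. We take $\mathcal F=\Hom(E,L)$.

In case (ii), let $L'\subset E$ be the destabilizing line subbundle. Then $\mathcal F=\Hom(L',E/L')$ has negative degree. By \eqref{EqNoLine}, some $e\in V_s$ with $\Delta(e)\le\Delta_s$ has non-zero image $x$ in $\mathcal F_s$.

In both cases $x$ satisfies \eqref{EqFinite} and \eqref{EqInfinite} for the induced norms. Lemma~\ref{LemSmall} and \eqref{EqEll} give $h(s)\ll\log(2\Delta_s)+\log h(s)$, and the last term can be absorbed.
\end{proof}

\section{Height Bounds from a Cusp}\label{SecCusp}

This section treats the remaining hypotheses of Theorem~\ref{ThmEigen}.

\begin{proposition}\label{PropCusp}
Assume \textup{(H2)} or \textup{(H3)}, and let $\epsilon>0$. Then $h(s)\ll_\epsilon\Delta_s^\epsilon$ for all $s\in\Sigma\setminus\Sqm$.
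\end{proposition}

Let $s\in\Sigma\setminus\Sqm$. Its existence forces $Z=H_\IC$ by Lemma~\ref{LemMonodromy}. Let $e$ generate $V_s$. Then $\Delta_s=\Delta(e)$ is not a square, and $e$ acts on $L_s$ by $\rho=\pm\sqrt{\Delta_s}$. We enlarge $K$ finitely many times below, independently of $s$.

\subsection{Places near the cusp}
Embed $\mathcal S$ in a projective space, and assume that the cusp $c$ has coprime coordinates in $\cO_K$. Expand the coordinates as power series in a local parameter $t\in K(\Sbar)$ at $c$. By Eisenstein's theorem they lie in $\cO_K[[t]]$ once we divide $t$ by a suitable integer. So they define a morphism $\mathrm{Spec}\,\cO_K[[t]]\to\mathcal S$.

For each place of $K$ choose a radius $0<r_v\le1$ within which these series converge, with $r_v=1$ for almost all places. Call a place $v$ of $F$ \textit{near} if $|t(s)|_v<r_v$ and $s$ is the $v$-adic value of the series at $t(s)$. For such $v$ put $\lambda_v=-\log|t(s)|_v$.

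At almost all places the series parametrize the residue disc of $c$, and at the other places they parametrize a neighborhood of $c$. The local decomposition of the height attached to the ample divisor $(c)$ therefore gives
\begin{equation}\label{EqNear}
h(s)\ll1+\sum_{v\text{ near}}\lambda_v.
\end{equation}
This remains true if we shrink finitely many of the radii.

\subsection{Degeneration data}
We recall the following from \cite[Chapters~II and~III]{FC}. Let $R$ be an excellent normal domain, complete with respect to a radical ideal $I$. Consider a semiabelian scheme over $R$ with principally polarized abelian generic fiber, whose reduction modulo $I$ is a split torus with character group $X$.
\begin{itemize}
\item Its $I$-adic completion is that of a split torus. Its module of invariant forms is $X\otimes R$.
\item Its periods form a symmetric bimultiplicative map $q\colon X\times X\to\mathrm{Frac}(R)^\times$ with $q(x,x)\in I$ for $x\ne0$.
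\item These data are compatible with continuous specialization to a complete discrete valuation ring over which the generic fiber remains abelian. Over such a ring, $-\log|q|$ is the positive definite monodromy pairing. A Rosati-symmetric endomorphism acts on $X$ by a self-adjoint map, and this map also gives its action on invariant forms.
\end{itemize}

Under (H2) we apply this to $\cG$ over $R=\cO_K[[t]]$ with $I=(t)$. Under (H3) we apply it at each of the finitely many places of $K$ where $c^*\cG$ reduces to a torus, with $R=\cO_{K_v}[[t]]$ and $I$ the maximal ideal. We may assume that all these tori are split.

Write $q(x,x)=t^{B(x)}(a_x+O(t))$ with $a_x\ne0$. Then $B$ is a positive semidefinite quadratic form, and it is definite under (H2). After shrinking finitely many radii, the monodromy form of $A_s$ at a near finite place is
\begin{equation}\label{EqPairing}
x\longmapsto\lambda_vB(x)-\log|a_x|_v.
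\end{equation}
Indeed, it suffices to check this on two basis vectors and their sum.

Let $\omega$ be a rational section of $L$ that generates $L_c$. In a basis $x_1,x_2$ of $X$ write $\omega=F_1(t)x_1+F_2(t)x_2$. We may assume $F_2(0)\ne0$, and we put $\varphi=F_1/F_2$.

Under (H3), the toric part of $A_c$ extends to a subtorus of $c^*\cG$ by \cite[I.2.9]{FC}. We let $x_2$ generate the characters that are trivial on it. Then (H3) says that $\varphi(0)=0$.

Under (H2), we have $F_1,F_2\in K[[t]]$. At an infinite place all the series converge near $0$, and the nearby fibers are the quotients of $\Hom(X,\IC^\times)$ by $q(X,\cdot)$. This is the agreement of the algebraic and analytic toroidal boundary charts \cite[Chapter~IV]{FC}. The four periods of $\omega$ are therefore
\begin{equation}\label{EqPeriods}
2\pi iF_j\qquad\text{and}\qquad F_1\log q(x_j,x_1)+F_2\log q(x_j,x_2)\qquad(j=1,2).
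\end{equation}
In particular $\varphi$ is non-constant, because $Z=H_\IC$.

\subsection{The finite places}
\begin{lemma}\label{LemFinite}
The sum of the $\lambda_v$ over the near finite places is $O_\epsilon(\Delta_s^\epsilon)$.
\end{lemma}
\begin{proof}
At a near finite place $v$, the schemes $s^*\cG$ and $c^*\cG$ have the same special fiber. Its toric rank is not $1$, for otherwise $e$ would act on the characters by an integer with square $\Delta_s$. So the special fiber is a torus and the data above are available.

Let $M_v\in\End(X)$ be the action of $e$. It satisfies $M_v^2=\Delta_s$, has trace $0$, and is self-adjoint for \eqref{EqPairing}. As $\omega(s)$ is an eigenvector of $M_v$, its slope
\[
\xi_v=\varphi(t(s))\in F_v
\]
is an irrational element of $\IQ(\sqrt{\Delta_s})$.

First let $v$ lie above a fixed place of $K$. After shrinking $r_v$, the form \eqref{EqPairing} is bounded below by a fixed definite form and above by $O(\lambda_v)$ times that form. Since $M_v/\sqrt{\Delta_s}$ is an isometry, the entries of $M_v$ are $O((\Delta_s\lambda_v)^{1/2})$. Moreover $\xi_v\ne\varphi(0)$. Under (H3) this holds because $\xi_v$ is irrational. Under (H2) it holds for small $r_v$ because $\varphi$ is non-constant. Liouville's inequality in $K(\sqrt{\Delta_s})$ yields
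\[
(\Delta_s\lambda_v)^{-O(1)}\ll|\xi_v-\varphi(0)|_v\ll e^{-\lambda_v}.
\]
Hence $\lambda_v\ll\log\Delta_s$. This deals with any fixed finite set of places of $K$, and so it finishes the proof under (H3).

Now assume (H2), and write $\varphi=\varphi(0)+at^k+\cdots$ with $a\ne0$ and $k\ge1$. Outside a fixed finite set of places, $\varphi$ has integral coefficients and $a$ and all $a_x$ are units. At the near places outside this set,
\begin{equation}\label{EqExact}
|\xi_v-\varphi(0)|_v=e^{-k\lambda_v},
\end{equation}
and $M_v$ is self-adjoint for the single form $B$.

The $B$-self-adjoint endomorphisms of $X$ of trace $0$ form a lattice of rank $2$, on which squaring is a fixed positive definite integral quadratic form. A binary form of this kind represents $\Delta_s$ in $O_\epsilon(\Delta_s^{\epsilon/2})$ ways. So all these $\xi_v$ lie in one set $\Xi\subset\IQ(\sqrt{\Delta_s})\setminus\{\varphi(0)\}$ that has $O_\epsilon(\Delta_s^{\epsilon/2})$ elements, each of height $O(\log\Delta_s)$. By \eqref{EqExact} the sum of the corresponding $\lambda_v$ is at most
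\[
\sum_{\xi\in\Xi}\ \sum_v\log\max\{1,|\xi-\varphi(0)|_v^{-1}\}\ll_\epsilon\Delta_s^{\epsilon/2}\log\Delta_s,
\]
since the inner sum is the height of $\xi-\varphi(0)$.
\end{proof}

\subsection{The infinite places}
\begin{lemma}\label{LemInfinite}
At every near infinite place we have $\lambda_v\ll\log\Delta_s$.
\end{lemma}
\begin{proof}
We may assume $\lambda_v\ge1$. Put $T=\Delta_s\lambda_v$. By \eqref{EqInfinite}, the matrix of $e$ in the flat basis has entries $O(T)$. It suffices to prove $|t(s)|_v\gg T^{-O(1)}$.

Assume (H3). Choose a basis $\delta_0,\delta_1,\delta_2$ of $H_1(A_c,\IZ)$ in which $\delta_0$ comes from the torus. These cycles extend to the nearby fibers, and the corresponding periods $p_0,p_1,p_2$ of $\omega$ are holomorphic at $t=0$. We have $p_0(0)=0$. The numbers $p_1(0),p_2(0)$ are the periods of a non-zero holomorphic form on an elliptic curve, so they are linearly independent over $\IR$.

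The real cycles on which $\omega(s)$ has period zero form the $(-\rho)$-eigenplane of $e$. This plane meets the span of the $\delta_j$ non-trivially. Cramer's rule gives a non-trivial relation
\[
\alpha_0p_0+\alpha_1p_1+\alpha_2p_2=0\quad\text{at }t(s),
\]
where the $\alpha_j\in\IZ[\rho]$ and their conjugates have size at most $T^{O(1)}$. The rational cycle $\delta_0$ is not an eigenvector of $e$, so $(\alpha_1,\alpha_2)\ne(0,0)$. The $\alpha_j$ are real. For small $r_v$ we conclude
\[
T^{-O(1)}\le\max\{|\alpha_1|,|\alpha_2|\}\ll|\alpha_1p_1+\alpha_2p_2|=|\alpha_0p_0|\ll T^{O(1)}|t(s)|_v.
\]

Now assume (H2). Let $N\ne0$ be the logarithm of the monodromy around $c$, and let $P(t)\in H_\IC$ be the class of $\omega$. We have $N^2=0$ and
\[
P(t)=P_0(t)+\frac{\log t}{2\pi i}\,NP_0(t)
\]
with $P_0$ holomorphic at $0$. By \eqref{EqPeriods}, the Taylor coefficients of $NP_0/2\pi i$ lie in $K$. Those of $P_0$ lie in the $K$-span of $1$, $2\pi i$, and the logarithms of the leading coefficients of the $q(x_j,x_k)$.

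Keep the matrix $e$ and the number $\rho$ fixed, and consider the function
\[
\theta(t)=\frac1{2\pi i}\,\psi\bigl((e-\rho)P(t),NP(t)\bigr)=\frac1{2\pi i}\,\psi\bigl((e-\rho)P_0(t),NP_0(t)\bigr).
\]
The two expressions agree because $\psi((e-\rho)\,\cdot,\cdot)$ is alternating. So $\theta$ is holomorphic at $0$, and it vanishes at $t(s)$.

We claim that $\theta\ne0$. Otherwise the quadratic form $\psi(ex,Nx)-\rho\,\psi(x,Nx)$ vanishes on $Z=H_\IC$. Both $\psi(ex,Nx)$ and $\psi(x,Nx)$ have rational coefficients and $\rho$ is irrational, so $\psi(x,Nx)$ vanishes identically. As $\psi(\cdot,N\cdot)$ is symmetric, this gives $N=0$, which is false.

The function $\theta$ lies in a finite-dimensional space of holomorphic functions that does not depend on $s$. Hence its order $k$ at $0$ is bounded. Its leading coefficient $\theta_k$ is a non-zero linear form in $1$ and finitely many fixed logarithms of algebraic numbers. The coefficients of this form lie in $K(\rho)$ and have height $O(\log T)$. Baker's theorem \cite[Theorem~3.1]{Baker} gives $|\theta_k|\ge T^{-O(1)}$. On the other hand, $|\theta(t)-\theta_kt^k|\ll T|t|^{k+1}$ on a fixed disc. Evaluating at $t(s)\ne0$ gives $|t(s)|_v\gg T^{-O(1)}$.
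\end{proof}

Proposition~\ref{PropCusp} follows from \eqref{EqNear} and Lemmas~\ref{LemFinite} and~\ref{LemInfinite}.

\section{Large Galois Orbits and Point Counting}\label{SecCount}

We now finish the proof of Theorem~\ref{ThmEigen}. Let $\Sigma^*$ denote $\Sigma\setminus\Sqm$ in part (i) of the theorem and $\Sqm$ in part (ii). Write $d(s)=[K(s):K]$.

\begin{proposition}\label{PropLGO}
There is $\kappa>0$ such that $\Delta_s\ll d(s)^{2\kappa}$ and $h(s)\ll d(s)$ for all $s\in\Sigma^*$.
\end{proposition}
\begin{proof}
The endomorphisms of $A_s$ are defined over an extension of $K(s)$ of bounded degree, and the Faltings height of $A_s$ is $O(h(s))$. Masser and W\"ustholz \cite{MW} bound the discriminant of $\End(A_s)$ for the Rosati form by a polynomial in the degree of this field and the Faltings height. Non-zero endomorphisms have Rosati norm at least $1$. So Minkowski's second theorem provides a $\IQ$-basis of endomorphisms of polynomially bounded norm. Applying $f\mapsto4(f+f^\dagger)-\mathrm{tr}_H(f+f^\dagger)$ to it, we find
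\[
\Delta_s\ll(d(s)h(s))^\kappa
\]
for an absolute constant $\kappa$. Propositions~\ref{PropSlopes} and~\ref{PropCusp} give $h(s)\ll\Delta_s^{1/(2\kappa)}$. Both claims follow.
\end{proof}

We use the following version of the Pila--Wilkie Theorem, due to Habegger and Pila. Definable means definable in $\IR_{\mathrm{an,exp}}$.

\begin{theorem}[{\cite[Corollary~7.2]{HP16}}]\label{ThmHP}
Let $(Y_m)_m$ be a definable family of subsets of $\IR^a\times\IR^b$ and let $\epsilon>0$. There is $c_0>0$ with the following property for all $m$ and all $T\ge1$. Suppose that more than $c_0T^\epsilon$ points $x\in\IR^b$ occur in pairs $(y,x)\in Y_m$ with $y\in\IZ^a$ and $|y|_\infty\le T$. Then there is a continuous path $[0,1]\to Y_m$, real analytic on $(0,1)$, whose projection to $\IR^a$ is semi-algebraic and whose projection to $\IR^b$ is non-constant.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{ThmEigen}]
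Let $U$ be one of the discs or sectors covering $S(\IC)$ from $\mathsection$\ref{SecSlopes}, lifted to $\widetilde S$. On $U$ the periods of a generator of $L$ are holomorphic, or of the form $f+g\log t$ with $f,g$ holomorphic at the cusp. So $\beta|_U$ is definable. For $m\in\IR^3$ consider the definable family
\[
Y_m=\{(y_1,y_2,y_3,x)\in V_\IR^3\times U:\beta(x)=m_1y_1+m_2y_2+m_3y_3\}.
\]

Let $s\in\Sigma^*$ and put $d=d(s)$. Choose $e_1,e_2,e_3\in V_s$, possibly dependent, that span $V_s\otimes\IQ$ and satisfy $\Delta(e_j)\le\Delta_s$. Some non-zero combination $e=\sum a_je_j$ with $a_j\in\IZ$ preserves $L_s$. Put $m_j=a_j/\sqrt{\Delta(e)}$. At a QM point the $a_j$ may be very large. This does no harm, because Theorem~\ref{ThmHP} is uniform in $m$.

Let $\sigma\in\mathrm{Gal}(\IQbar/K)$. Conjugation by $\sigma$ is an isometry $V_s\to V_{\sigma s}$, and $\sum a_j\sigma(e_j)$ preserves $L_{\sigma s}$. If $\sigma s\in U$, then \eqref{EqBeta} shows that
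\[
(\pm\sigma(e_1),\pm\sigma(e_2),\pm\sigma(e_3),\sigma s)\in Y_m
\]
for a suitable common sign. By \eqref{EqInfinite}, \eqref{EqEll} and Proposition~\ref{PropLGO}, the integer matrices $\sigma(e_j)$ have entries at most $T$, where $T\ll d^{\kappa+2}$.

One of the finitely many sets $U$ contains $\gg d$ conjugates of $s$. We apply Theorem~\ref{ThmHP} with $\epsilon=1/(2\kappa+4)$. If $d$ is large, we obtain a non-constant real analytic arc in $U$ along which $\beta=\sum m_jy_j$ is semi-algebraic. This contradicts Proposition~\ref{PropTransc}.

So $d(s)$ is bounded on $\Sigma^*$. By Proposition~\ref{PropLGO} the height is bounded as well, and $\Sigma^*$ is finite by Northcott's theorem.
\end{proof}

\section{Teichm\"uller Curves in Genus Two}\label{SecGenusTwo}

Let $C\subset\cM_2$ be an irreducible curve over $\IQbar$. Choose a smooth finite cover $\Sbar$ of its closure in $\overline{\cM}_2$ that carries a family of stable curves whose Weierstrass points are sections $w_1,\ldots,w_6$. Let $A$ be the semiabelian Jacobian. Let $L_i\subset E$ be the line subbundle whose generic fiber consists of the forms vanishing at $w_i$, and let $\Sigma_i$ be the corresponding set $\Sigma$. On a smooth fiber, the forms with a double zero are exactly the non-zero forms in the six lines $L_i$.

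\begin{lemma}\label{LemCompact}
If there is no cusp, then $E\otimes L_i^{-1}$ is ample for every $i$.
\end{lemma}
\begin{proof}
Let $\Theta\subset A$ be the closure of the image of the generic curve under $x\mapsto x-w_i$. It is a symmetric relative theta divisor. The parity of its multiplicity at the origin is constant in the family, hence odd. A theta divisor on a principally polarized surface has multiplicity at most $2$ at every point. So every fiber of $\Theta$ is smooth at the origin, and the conormal bundle $0^*\cO(-\Theta)$ is a line subbundle of $E$. It equals $L_i$.

Let $f\colon A\to\Sbar$ be the structure map. The line bundle $\cO(\Theta)\otimes f^*L_i$ is symmetric and rigidified, and its direct image is $L_i$. The key formula \cite[I.5.1]{FC} gives $\deg L_i=-\frac12\deg E$. This is negative because $A$ is not isotrivial. Since $E$ is nef \cite{Griffiths}, the lemma follows.
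\end{proof}

\begin{lemma}\label{LemNode}
At a cusp of toric rank $1$, some $L_i$ satisfies \textup{(H3)}.
\end{lemma}
\begin{proof}
The stable fiber has exactly one non-separating node. The hyperelliptic involution acts by $-1$ on the homology of the dual graph, so it exchanges the two branches at this node. Locally it is $(x,y)\mapsto(y,x)$ on $xy=t^n$. Its fixed locus shows that some section $w_i$ passes through the node.

A local generator of $L_i$, seen as a section of the relative dualizing sheaf, vanishes along $w_i$. So its limit has residue zero at the node. This means that it vanishes on the toric part of the Jacobian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmGenusTwo}(i) and (ii)]
We may ignore the decagon curve. Each $W_D$ has finitely many components, so it is enough to bound the set of discriminants $D$ that occur.

By \eqref{EqBeta}, an eigenform determines its real quadratic subfield of $\End(H_\IQ)$, and hence the discriminant $D$. In particular, a point of $\cM_2$ lies on at most six of the $W_D$. A point of $C\cap W_D$ lifts to a point of some $\Sigma_i$ with discriminant $D$. If $\Sigma_i=S(\IC)$, then $L_i$ is stable under a generic endomorphism, $\beta$ is constant, and all points of $\Sigma_i$ have the same discriminant.

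To the other indices $i$ we apply Theorem~\ref{ThmEigen}. If $C$ has property (b), then (H2) holds for all $i$. If it has property (c), then (H1) holds for all $i$ by Lemma~\ref{LemCompact}. Otherwise $C$ has property (a) and there is a cusp of toric rank $1$. The six sections $w_i$ then parametrize the same curve of pairs (curve, Weierstrass point), so it suffices to treat one index. We take the index given by Lemma~\ref{LemNode}, for which (H3) holds.

Part (i) now follows from Theorem~\ref{ThmEigen}(i). Part (ii) follows by adding Theorem~\ref{ThmEigen}(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorTeich}]
A primitive Teichm\"uller curve is defined over $\IQbar$ \cite{Mol06a}, and its Jacobians degenerate at its cusps. A real quadratic field acts on the rational character group of the toric part, so the toric rank is $2$ and (b) holds. The Hodge bundle is the sum of two eigenbundles whose degrees are positive and have ratio $1/3$ or $1/2$ \cite{Bainbridge}. So it is not semistable, and Theorem~\ref{ThmGenusTwo}(ii) applies.
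\end{proof}

Finally we justify the exception mentioned in the introduction. Suppose that the generic Jacobian along $C$ has QM. After a finite cover, the action of the quaternion algebra identifies the projectivization of $E$ with $\Sbar\times\IP^1$, and the eigenlines of the elements of $V_\eta$ are constant. Those with non-square $\Delta(e)$ give infinitely many points of $\IP^1$ and infinitely many discriminants. The lines $L_i$ give the six branch points of the canonical map, so at least one of them defines a non-constant map $\Sbar\to\IP^1$. This map is surjective. Hence $C$ meets infinitely many $W_D$.

\section{From $\IQbar$ to $\IC$}

We complete the proofs of the two theorems on $\cM_2$.

\begin{proof}[Proof of Theorem~\ref{ThmGenusTwo}(iii)]
Suppose that $C$ is not defined over $\IQbar$ and meets infinitely many distinct components $T_1,T_2,\ldots$ of the curves $W_D$. The curve $C$ has only finitely many algebraic points, and each of them lies on finitely many $T_n$. So we may assume that each $C\cap T_n$ contains a non-algebraic point $x_n$.

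Write $C$ as the fiber of a family of curves $\mathcal C\subset\mathcal B\times\cM_2$ at a point $b\in\mathcal B(\IC)$. Here $\mathcal B$ is smooth and irreducible, the family is defined over $\IQbar$, and $b$ is generic over $\IQbar$. Let $Z_n$ be the Zariski closure of $(b,x_n)$ over $\IQbar$. It lies in $\mathcal C\cap(\mathcal B\times T_n)$ and dominates both $\mathcal B$ and $T_n$. It is generically finite over $\mathcal B$ because $C\cap T_n$ is finite. At its generic point $(b,x_n)$, it is therefore \'etale over $\mathcal B$ and smooth over $T_n$. We get a non-zero linear map from the tangent space of $\mathcal B$ at $b$ to that of $T_n$ at $x_n$.

Choose a complex algebraic curve $\mathcal B'\subset\mathcal B$, smooth at $b$, whose tangent line lies in none of these countably many kernels. The Zariski closure of the image of $\mathcal C|_{\mathcal B'}$ in $\cM_2$ has dimension at most $2$, and it contains every $T_n$.

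On the other hand, a closed $\mathrm{GL}_2^+(\IR)$-invariant set is a finite union of orbit closures \cite{EMM}. In the stratum of genus $2$ forms with a double zero, every orbit is closed or dense \cite{McM07}. So the union of the $T_n$ is dense in $\cM_2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
By Theorem~\ref{ThmGenusTwo}(iii) we may assume that $C$ is defined over $\IQbar$. Every proper special subvariety of $\mathcal A_2$ of positive dimension lies in a Humbert surface, so $C$ is Hodge generic. By (ZP) it has only finitely many QM points, and each of them lies on finitely many primitive Teichm\"uller curves. As $C$ has property (a), Theorem~\ref{ThmGenusTwo}(i) accounts for all other points.
\end{proof}

\section{Veech Surfaces of Higher Genus}

We deduce the last theorem from Theorem~\ref{ThmEigen} and the structure theory of orbit closures.

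\begin{proof}[Proof of Theorem~\ref{ThmAllGenus}]
We may suppose that $C$ contains infinitely many non-arithmetic Veech surfaces. By \cite[Theorem~1.5]{EFW}, all but finitely many non-arithmetic Teichm\"uller curves in the stratum have quadratic trace field and lie in a finite union of orbit closures of rank $2$ with field of affine definition $\IQ$. Orbit closures are algebraic \cite{Fil16b}, and $C$ meets each Teichm\"uller curve in a finite set. So $C$ lies in the projectivization of one such orbit closure $\mathcal N$, and all but finitely many of the Veech surfaces in question have quadratic trace field.

The image of the tangent bundle of $\mathcal N$ in absolute cohomology is a rational subvariation of Hodge structure of rank $4$ that contains the tautological form $\omega$ \cite{Fil16a}. After a finite cover of $C$ and an isogeny, it gives a principally polarized quotient $A$ of the Jacobian and a line subbundle $L\subset E$ as in Theorem~\ref{ThmEigen}. The Jacobian degenerates to a torus, and hence so does $A$. Thus $A$ is non-isotrivial and (H2) holds.

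At a Veech surface with quadratic trace field, the plane $\Pi_s$ is defined over that field and is orthogonal to its Galois conjugate \cite{Mol06a}. Both planes lie in the rational subspace $H^1(A_s)$, so $s\in\Sigma$. If $\Sigma\ne S(\IC)$, the first assertion follows from Theorem~\ref{ThmEigen}(i).

Suppose $\Sigma=S(\IC)$. Then $\omega$ is an eigenform for a real quadratic field acting on $A_\eta$, and the plane $\Pi_s$ is locally constant. If $A_\eta$ is not simple, it is isogenous to the square of an elliptic curve. Then every fiber has QM and the first assertion holds.

So let $A_\eta$ be simple. After a further cover, the differences of the zeros of $\omega$ define sections of $A$. By M\"oller \cite{Mol06b}, they take torsion values at the Veech surfaces. A section of an abelian surface scheme over a curve with infinitely many torsion values lies generically in a proper algebraic subgroup \cite[Theorem~1.1]{GH}; the case needed here is due to Masser and Zannier \cite{MZ}. So all these sections are torsion. The relative periods of $\omega$ are then locally constant rational combinations of its absolute periods. Hence the real and imaginary parts of $\omega$ span a locally constant plane in relative cohomology. This says that $C$ lies locally in one $\mathrm{GL}_2^+(\IR)$-orbit. As $C$ contains a Veech surface, it is a Teichm\"uller curve, contrary to the hypothesis. The first assertion is proved.

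Under the hypothesis of the second assertion, $A_\eta$ has Picard number $1$. So $A$ defines a Hodge generic curve in $\mathcal A_2$ with a totally degenerate fiber. It has only finitely many QM fibers by \cite[Corollary~1.2]{DO}, and the second assertion follows from the first.
\end{proof}

\end{document}
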